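\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\oP}{\overline P}
\newcommand{\hP}{\widehat P}
\newcommand{\A}{\boldsymbol A}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\e}{\boldsymbol e}
\newcommand{\Ob}{\mathcal O}
\newcommand{\In}{\mathcal I}

\title{A Short Proof of the Characterization of Prices on a Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{H19} characterizes the prices set by monopolists in a supply chain when a network determines who observes whom. I give a short proof of his theorem, which describes play by deviations instead of prices. In these coordinates one derivative shows that equilibrium is equivalent to a markup rule, and the rule is a triangular system with exactly one solution. The proof assumes no smoothness of strategies and constructs them both on and off the equilibrium path. When demand vanishes at a finite price, uniqueness needs a tie-breaking convention, which I make explicit.
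\end{abstract}

\section{Introduction}

The price of a finished good is a stack of markups chosen by different firms, and each firm typically sees only some of the others. For example, a workshop may know what its steel supplier charges but not what the retailer will add. \citet{H19} shows that such a pricing game has a unique equilibrium, in which a firm's markup is a weighted count of the network paths that start from it.

The difficulty is that firms with different information expect different things, so the game cannot be solved one stage at a time. The original proof handles this through necessary conditions. It argues that equilibria are interior and provisionally assumes that the final price is a smooth, invertible function of each firm's price. One induction collects the first-order conditions, and another turns them into path counts. The proof then returns to check invertibility and global optimality.

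This paper gives a proof in two steps. I record each price by how far it is from the price that the firm's strategy prescribes. A firm's conjecture is then easy to describe: the deviations it cannot see are zero. The first step computes one derivative, whose sign shows that a markup rule is both necessary and sufficient for equilibrium. No interiority argument, provisional assumption, or later verification is needed. The second step solves the rule by induction on the number of deviators. It gives existence and uniqueness together, and the case with no deviators is the formula in the theorem. It also produces the strategies after deviations, which the original proof leaves implicit.

Section~\ref{S:lit} reviews earlier work and Section~\ref{S:model} sets out the model. Section~\ref{S:char} illustrates the method and states the theorem. Section~\ref{S:disc} discusses the role of the assumptions. The complete proof is in Appendix~\ref{A:proofs}.

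\section{Related Literature}\label{S:lit}

\paragraph{Industrial organization.}
The theorem is Theorem~1 of \citet{H19}, whose proof is the only earlier one I know. My comparisons refer to the arXiv version. The model nests the complementary monopolists of \citet{C38}, recently studied in generality by \citet{AG25}, and the successive monopolists of \citet{S50}.

\paragraph{Sequential and aggregative games.}
Writing an action as a function of the aggregate goes back to \citet{S70}. Letting an early mover choose the final aggregate is the inverted best-response method of \citet{H18}; see also \citet{KK18}. I keep this device. The markup functions and their monotonicity also come from \citet{H19}, and I prove what I need about them. My contribution is the reduction to a single triangular equation in deviations and the shorter argument built around it.

\paragraph{Information structures.}
The firms' conjectures are a form of passive beliefs, which \citet{CM17} study in two-stage games with several leaders. Subtracting prescribed actions from observations is in the spirit of the reduction of partially nested team problems to static ones by \citet{HC72}. The proof invokes no result from any of these papers.

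\section{Model}\label{S:model}

\subsection{Setup}

There are $n\ge1$ monopolists. Firm $i$ has marginal cost $c_i\ge0$ and chooses a price $p_i\ge0$. Inputs from price-takers cost $c_0\ge0$, and $C=c_0+\sum_{i=1}^n c_i$. The final good sells at $P=c_0+\sum_{i=1}^n p_i$, and firm $i$ earns $(p_i-c_i)D(P)$.

The network is a zero-one matrix $\A$, where $a_{ij}=1$ means that $j$ sees $p_i$ before choosing $p_j$. Thus firm $i$ observes the firms in $\Ob_i=\{j:a_{ji}=1\}$ and influences those in $\In_i=\{j:a_{ij}=1\}$. The network will be acyclic, so I number the firms to make every edge run from a lower to a higher index.

A strategy is an arbitrary function $s_i$ from the observed prices $p_{\Ob_i}$ to $\R_+$. A firm that observes $p_{\Ob_i}$ and charges $p_i$ expects all remaining prices to be generated, in increasing order of index, by the other firms' strategies. These are the conjectures in \citet[Appendix~A.2]{H19}. An \emph{equilibrium} is a strategy profile in which every firm maximizes its profit under this conjecture after every observation.

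I adopt the convention that a firm with no way to earn a positive profit charges its cost, which is then one of its best responses. The convention is vacuous if demand is always positive. Otherwise the uniqueness claim is false without some such selection, as Section~\ref{S:disc} shows.

\subsection{Regularity Assumptions}

The assumptions are those of \citet{H19}.

\begin{assumption}\label{A1}
The network has no cycles or loops, and it is transitive: $a_{ij}=a_{jk}=1$ implies $a_{ik}=1$.
\end{assumption}

\begin{assumption}\label{A2}
Demand is positive, continuously differentiable, and strictly decreasing on $[0,\oP)$, where $C<\oP\le\infty$. If $\oP$ is finite, demand falls continuously to zero at $\oP$ and stays there. Otherwise $PD(P)\to0$ as $P\to\infty$.
\end{assumption}

The inequality $C<\oP$, implicit in the original, says that there are gains from trade. Let $d\le n$ be the depth of the network, the smallest integer with $\A^d=\boldsymbol 0$.

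\begin{assumption}\label{A3}
On $(0,\oP)$, the function $g=-D/D'$ is strictly decreasing and $d$ times differentiable, with $(-1)^l g^{(l)}\ge0$ for $l=1,\dots,d$.
\end{assumption}

\section{Characterization}\label{S:char}

Let $\one$ be the vector of ones and $\e_i$ the $i$th unit vector. On $(0,\oP)$ define
\begin{equation}\label{E:m}
g_1=g,\qquad g_{k+1}=-g\,g_k',\qquad
m_i=\sum_{k=1}^{d}\e_i'\A^{k-1}\one\,g_k ,
\end{equation}
and put $m_i(P)=0$ for $P\ge\oP$. The \emph{markup rule} says that firm $i$ charges $c_i+m_i(P)$, where $P$ is the final price it expects.

\subsection{Example: Interconnected Decisions}

Take the example of \citet[Section~4.2]{H19}, which has edges $1\to3$, $1\to4$, and $2\to4$, no costs, and $D(P)=1-P$. The four markups $m_i(P)$ are $3$, $2$, $1$, and $1$ times $1-P$. Written in terms of prices, the best responses of firms 3 and 4 depend on each other and on the unknown equilibrium price of firm 2.

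Suppose instead that firms 1 and 2 exceed their prescribed prices by small amounts $z_1$ and $z_2$, and call the resulting final price $Q(z_1,z_2)$. Their prescribed prices are based on $Q(0,0)$. Firm 3 sees only the first deviation and expects $Q(z_1,0)$, while firm 4 sees both. Under the markup rule,
\[
Q(z_1,z_2)=z_1+z_2+5[1-Q(0,0)]+[1-Q(z_1,0)]+[1-Q(z_1,z_2)].
\]
Solving with no deviator, then one, and then two gives
\[
Q(0,0)=\tfrac78,\qquad Q(z_1,0)=\tfrac78+\tfrac13z_1,\qquad
Q(z_1,z_2)=\tfrac78+\tfrac13z_1+\tfrac12z_2 .
\]
Hence $s_1=\frac38$ and $s_2=\frac14$. Substituting $z_i=p_i-s_i$ gives $s_3=\frac14-\frac13p_1$ and $s_4=\frac38-\frac13p_1-\frac12p_2$. Each stage had a single unknown, and the same is true on every network.

\subsection{Characterization}

\begin{theorem}[\citealp{H19}]\label{T}
Under Assumptions~\ref{A1}--\ref{A3}, the game has exactly one equilibrium. Its final price $P^*$ is the only solution in $(0,\oP)$ of
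\begin{equation}\label{E:main}
P^*-C=\sum_{k=1}^{d}\one'\A^{k-1}\one\,g_k(P^*),
\end{equation}
and firm $i$ charges $p_i^*=c_i+\sum_{k=1}^{d}\e_i'\A^{k-1}\one\,g_k(P^*)$.
\end{theorem}

The original sums run to $n$, but the terms with $k>d$ have zero coefficients. Uniqueness here refers to the entire strategy profile.

\section{Discussion}\label{S:disc}

Transitivity ensures that a firm can recognize the deviations of those it observes, and that its followers see everything it sees. The shape of demand matters because it makes the markups $m_i$ nonincreasing. The proof never uses that $g$ is \emph{strictly} decreasing, nor the limit of $PD(P)$.

The tie-breaking convention removes a familiar coordination failure among sellers of complements. Let $D(P)=\max\{1-P,0\}$ and let costs be zero. Two unlinked firms that both charge $1$ are best-responding, since neither can restore demand alone. The interiority argument in the original proof overlooks this case.

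Nor is it enough to require sales on the equilibrium path. Add a leader whom both firms observe, and let each follower charge $\frac14$ if the leader charges $\frac14$, and $1$ otherwise. The leader then charges $\frac14$ and everyone always best-responds. Yet the final price is $\frac34$, whereas \eqref{E:main} gives $\frac56$.

The original proof in effect avoids such profiles by working with interior play and smooth responses. The present argument covers that reading of the theorem too.

\begin{remark}\label{R}
Drop the convention. Consider any equilibrium with positive sales in which each firm's expected final price is continuous in its own price wherever that final price is below $\oP$. Its prices on the equilibrium path are those of Theorem~\ref{T}.
\end{remark}

\appendix
\section{Proofs}\label{A:proofs}

\subsection{Proof of Theorem~\ref{T}}

I begin with the change of coordinates. Given a profile $s$, the \emph{deviation vector} $z$ of a price vector $p\in\R_+^n$ has entries $z_j=p_j-s_j(p_{\Ob_j})$. Let $Z$ be the set of these vectors. Prices can be recovered from $z$ in the order $1,\dots,n$, so I write them as $p_j(z)$ and the final price as $P(z)$. For any $z\in\R^n$, let $z^i$ be $z$ with its entries outside $\Ob_i$ replaced by zero.

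By transitivity, members of $\Ob_i$ observe only members of $\Ob_i$, so the prices that $i$ observes determine $z^i$. If $i$ adds $t$ to its prescribed price, it therefore expects the deviation vector $z^i+t\e_i$. In particular, for $z\in Z$ we have $z^i\in Z$, the prescribed price is $p_i(z^i)$, and
\begin{equation}\label{E:split}
p_i(z)=p_i(z^i)+z_i .
\end{equation}
In this notation, firm $i$ follows the markup rule if
\begin{equation}\label{E:rule}
P(z)>0\quad\text{and}\quad p_i(z)=c_i+m_i(P(z))
\qquad\text{for all }z\in Z\text{ with }z=z^i .
\end{equation}
The calculus facts about $m_i$ are collected in Lemma~\ref{L}, after the proof.

\begin{proof}
\emph{Step 1: a profile is an equilibrium if and only if all firms follow the rule.}
Suppose that the firms in $\In_i$ follow the rule. By induction from firm $n$ down to firm $1$, it suffices to show that $i$ then meets its equilibrium condition exactly when it follows the rule too.

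Fix $z=z^i\in Z$, and let $i$ move to $y=z+t\e_i$. Every $j\in\In_i$ has $y^j=y$ by transitivity, so it charges $c_j+m_j(P(y))$. Every other $j\ne i$ has $y^j=z^j$ and $y_j=z_j$, so by \eqref{E:split} its price does not depend on $t$. Adding up prices, the markup of $i$ and the final price $P=P(y)$ satisfy
\begin{equation}\label{E:r}
p_i-c_i=r(P):=P-K-\sum_{j\in\In_i}m_j(P),
\end{equation}
where $K\ge0$ does not depend on $t$. By Lemma~\ref{L}, both $r$ and $r-m_i$ are continuous and strictly increasing, and $r-m_i$ has a unique zero $\hP>0$. So the rule tells $i$ precisely to induce $\hP$, which it can do with the markup $r(\hP)=m_i(\hP)\ge0$.

Profit is the continuous function $r(P)D(P)$.\footnote{This includes $P=0$, which can occur only if $\In_i$ is empty, in which case $r(P)=P-K$.} Lemma~\ref{L}(a) says that $g\,r'=m_i$, so on $(0,\oP)$
\begin{equation}\label{E:key}
(rD)'=(-D')\,(m_i-r),\qquad\text{which has the sign of }\hP-P .
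\end{equation}
If $\hP<\oP$, profit rises strictly up to $\hP$, falls strictly between $\hP$ and $\oP$, and is zero thereafter. Inducing $\hP$ is then the only best response. If $\hP\ge\oP$, profit rises to zero and stays there. The convention then selects the markup $0=r(\hP)$, which again induces $\hP$.

\medskip
\emph{Step 2: in exactly one profile do all firms follow the rule.}
Write $x^+=\max\{x,0\}$, and consider the following equation for a function $Q$ on $\R^n$:
\begin{equation}\label{E:Q}
Q(z)=c_0+\sum_{j=1}^n\bigl[z_j+c_j+m_j(Q(z^j))\bigr]^+ .
\end{equation}
It determines $Q(z)$ by induction on the number of nonzero entries of $z$. Indeed, let $T=\{j:z^j=z\}$. For $j\notin T$, the vector $z^j$ has fewer nonzero entries, so term $j$ is already known. For $j\in T$ we have $z_j=0$, so term $j$ is $c_j+m_j(Q(z))$. The equation therefore reads $Q(z)=K+\sum_{j\in T}m_j(Q(z))$ with a known $K\ge0$. This is explicit if $T$ is empty, and otherwise has a unique positive solution by Lemma~\ref{L}(c). In particular every $Q(z^j)$ is positive, so all terms are defined.

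I claim that all firms follow the rule if and only if
\begin{equation}\label{E:s}
s_i(p_{\Ob_i})=c_i+m_i(Q(z^i))\qquad\text{for all $i$ and $p$,}
\end{equation}
where $z$ is the deviation vector of $p$. The two conditions coincide when $P=Q$ on $Z$, and each implies this equality. To see why, note that \eqref{E:split} and the nonnegativity of prices give
\[
P(z)=c_0+\sum_{j=1}^n\bigl[z_j+p_j(z^j)\bigr]^+\qquad\text{for }z\in Z .
\]
Under \eqref{E:s}, the right-hand side is $Q(z)$. Under the rule, the display says that $P$ solves \eqref{E:Q} on $Z$. Since $Z$ is closed under $z\mapsto z^j$, the induction above then gives $P=Q$ on $Z$.

Now $z^i$ depends only on $p_{\Ob_i}$ and $s_1,\dots,s_{i-1}$. Hence \eqref{E:s} defines $s_1,\dots,s_n$ in turn, and exactly one profile satisfies it. By Step~1, this profile is the unique equilibrium.

On the equilibrium path $z=0$. There \eqref{E:Q} and \eqref{E:s} become $P^*=C+\sum_j m_j(P^*)$ and $p_i^*=c_i+m_i(P^*)$. Finally, $P^*<\oP$, because otherwise all markups would vanish and $P^*=C<\oP$. By \eqref{E:m}, these are the formulas in the theorem.
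\end{proof}

\begin{lemma}[Markup functions]\label{L}
\leavevmode
\begin{enumerate}
\item[(a)] On $(0,\oP)$, we have $m_i=g\,\bigl(1-\sum_{j\in\In_i}m_j'\bigr)$.
\item[(b)] Each $m_i$ is continuous and nonincreasing on $(0,\infty)$, and positive on $(0,\oP)$.
\item[(c)] For $K\ge0$ and a nonempty set $T$ of firms, $P-K-\sum_{j\in T}m_j(P)$ is strictly increasing and has exactly one zero in $(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u_l=(-1)^lg^{(l)}$, so that $-u_l'=u_{l+1}$. By the product rule, each $g_k$ with $k\le d$ is $g$ times a polynomial in $u_0,\dots,u_{k-1}$ with nonnegative coefficients. These $u_l$ are nonnegative, differentiable, and nonincreasing by Assumption~\ref{A3}, and hence so is $g_k$.

(a) The vector $m=\sum_{k=1}^d\A^{k-1}\one\,g_k$ satisfies $-g\A\,\frac{dm}{dP}=\sum_{k=1}^d\A^k\one\,g_{k+1}=m-g\one$, because $\A^d=\boldsymbol 0$.

(b) Since $m_i\ge g>0$ on $(0,\oP)$, only continuity at a finite $\oP$ remains. There the monotone function $g$ tends to zero, or else $(\log D)'=-1/g$ would stay bounded and $D$ could not vanish. The polynomials stay bounded near $\oP$, so every $g_k$ with $k\le d$ tends to zero.

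(c) By (b), the function is continuous, strictly increasing, negative near zero, and unbounded above.
\end{proof}

\subsection{Proof of Remark~\ref{R}}

\begin{proof}
Run the induction of Step~1 only at those $z=z^i$ with $P(z)<\oP$. By continuity, a small change in $p_i$ keeps the final price below $\oP$. The followers therefore obey the rule, and \eqref{E:r} holds locally. By \eqref{E:key}, a small rise is profitable if $P(z)<\hP$. If $P(z)>\hP$, the markup $r(P(z))$ is positive, so a small cut is feasible and profitable. Thus $P(z)=\hP$ and the rule holds at $z$. Taking $z=0$ and summing over firms gives the formulas in Theorem~\ref{T}.
\end{proof}

\end{document}
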